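\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}[1]{\langle #1\rangle}

\begin{document}
\title{On the Area of RAC Drawings of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
It is shown that the worst-case area of a right-angle-crossing grid drawing of an $n$-vertex graph of bounded degree, with $b$ bends per edge, is $n^{1+3/(2b)+O(1/b^2)}$. For bipartite graphs, the exponent is exactly $1+1/(\lceil 2b/3\rceil-1)$ whenever $b\geq 3$ and $b\not\equiv 2\pmod 3$. If the number of bends is not restricted, the worst-case area is $\Theta(n\log n)$. Planar graphs of bounded degree need only linear area and 12 bends per edge. The best previous upper bound for general graphs of bounded degree was quadratic. The main ingredient of the proof is a hierarchy of orthogonal routing networks whose directions are consecutive convergents of a continued fraction.
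\end{abstract}

\section{Introduction}
\label{sec:intro}

In a \textbf{right-angle-crossing drawing} (\textbf{RAC drawing}) of a graph, the edges are simple polylines, and two edges may meet only at a common endpoint or at a point where two of their segments cross orthogonally. It is a \textbf{RAC$_b$ drawing} if no edge has more than $b$ bends, and a \textbf{grid drawing} if all vertices and bends lie in $\Z^2$. The \textbf{area} of a grid drawing is the number of grid points in its axis-parallel bounding box.

Two bends per edge do not suffice even for graphs of bounded degree. T\'oth~\cite{Toth}, improving on Arikushi et al.~\cite{Arikushi}, proved that a RAC$_2$ drawing with $n\geq 3$ vertices has at most $20n-24$ edges; see~\cite{Density} for a sharper bound for non-homotopic drawings. With three bends, every graph can be drawn~\cite{DEL}, and the question becomes how much area each additional bend can save. The 3-bend construction of Didimo et al.~\cite{DEL} uses area $O((n+m)^2)$ for $n$ vertices and $m$ edges. Later constructions achieve $O(n^3)$ with four bends~\cite{DDLM}, $O(n^{2.75})$ with six bends~\cite{RE}, and $O(n^3)$ and $O(n^2)$ with three and eight bends, respectively~\cite{FK}. For sparse graphs, none of these bounds is subquadratic. To our knowledge, no subquadratic bound was known even for cubic graphs and an unlimited number of bends. Orthogonal drawings cannot achieve one, since they need area $\Omega(n^2)$ for expanders~\cite{Thompson}.

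Our main result determines the trade-off between bends and area for graphs of bounded degree. Let
\[
 \beta(b)=\lceil 2b/3\rceil-1 .
\]

\begin{theorem}\label{thm:main}
Fix integers $b\geq 3$ and $\Delta\geq 1$.
\begin{enumerate}
\item[(a)] If $b\not\equiv 2\pmod 3$, then every bipartite graph with $n$ vertices and maximum degree at most $\Delta$ has a RAC$_b$ grid drawing of area $O(n^{1+1/\beta(b)}\log^2 n)$.
\item[(b)] If $b\geq 12$, then every graph with $n$ vertices and maximum degree at most $\Delta$ has a RAC$_b$ grid drawing of area $O(n^{1+1/(4\lfloor b/6\rfloor-5)}\log^2 n)$.
\item[(c)] Fix $\varepsilon\in(0,1)$ and an integer $d\geq 200/\varepsilon$. As $n\to\infty$ through even values, almost all $d$-regular graphs on $n$ labeled vertices, and almost all bipartite ones, have no RAC$_b$ grid drawing of area at most $n^{1+(1-\varepsilon)/\beta(b)}$.
\end{enumerate}
\end{theorem}

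Let $\alpha_b$ be the infimum of all $\alpha$ such that, for every fixed degree bound, area $O(n^\alpha)$ suffices for RAC$_b$ grid drawings. Parts (b) and (c) give
\[
 \alpha_b=1+\frac{3}{2b}+O\Big(\frac1{b^2}\Big).
\]
Part (c) also gives $\alpha_3=2$, so the exponent in the original construction of Didimo et al.\ cannot be improved. For bipartite graphs, (a) and (c) match: The exponents for $b=3,4,6,7,9,10,\ldots$ are $2,\frac32,\frac43,\frac54,\frac65,\frac76,\ldots$

A second construction settles the case of an unlimited number of bends, and allows larger degrees.

\begin{theorem}\label{thm:log}
Every graph with $m\geq 2$ edges, maximum degree $\Delta$, and no isolated vertices has a RAC grid drawing of area $O(m\log m+\Delta\sqrt m)$ with $O(\log m)$ bends per edge. Almost all cubic graphs on $n$ vertices need area $\Omega(n\log n)$ in every RAC grid drawing, and need $\Omega(\log n)$ bends on some edge to attain area $O(n\log n)$.
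\end{theorem}

The upper bound is $O(m\log m)$ whenever $\Delta=O(\sqrt m)$, in particular for all regular graphs. For planar graphs, the logarithmic factors disappear. Given an ordering of the vertices, a \textbf{queue} is a set of edges that contains no two edges $ad$ and $bc$ with $a<b<c<d$. The \textbf{queue number} of a graph is the minimum number of queues that cover its edges, over all orderings.

\begin{theorem}\label{thm:planar}
For every fixed $q$, every graph with $n$ vertices, maximum degree $\Delta$, and queue number at most $q$ has a RAC$_{12}$ drawing on an $O(\Delta+\sqrt n)\times O(\sqrt n)$ grid.
\end{theorem}

Dujmovi\'c et al.~\cite{Queue} proved that the queue number is bounded for planar graphs, for $k$-planar graphs with fixed $k$, and for every proper minor-closed class. In all these classes, we obtain linear area for $\Delta=O(\sqrt n)$, and area $O(n^{3/2})$ for arbitrary degrees.

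\paragraph{Related Results and Open Problems.}
Some planar graphs need quadratic area in every RAC$_0$ drawing~\cite{Perspectives}. Angelini et al.~\cite{Subquadratic} obtained subquadratic area for planar graphs by allowing a few bends and crossings at large angles. Graphs of maximum degree 8 have RAC$_2$ drawings of quadratic area~\cite{Axis}. F\"orster and Kaufmann~\cite{FK} showed that three bends and area $O(n^2)$ do not suffice for complete graphs. See~\cite{Survey} for a survey.

The idea of packing many parallel segments into a small grid, by using directions such as $(K,1)$ for a large integer $K$, comes from the drawings of complete graphs in~\cite{FK,RE}. Our lower bound uses the blocks of~\cite{Arikushi,Toth} and random sampling in the style of Clarkson and Shor~\cite{CS}.

The exact value of $\alpha_b$ remains open for $b\geq 4$, as does the bipartite exponent for $b\equiv 2\pmod 3$. We do not know the correct dependence on $\Delta$ in Theorems~\ref{thm:log} and~\ref{thm:planar}. As in~\cite{Toth}, two edges may cross more than once, and adjacent edges may cross. It is open whether near-linear area is possible if any two edges share at most one point.

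\section{Nested Switches}
\label{sec:switch}

Fix integers $J,\Delta\geq 1$. In this section, implicit constants depend only on $J$ and $\Delta$, and $n$ is sufficiently large. Logarithms are binary. Put
\[
 D=17J\Delta\lceil\log n\rceil \qquad\text{and}\qquad \Lambda=4D .
\]
The construction has two integer parameters, $t=n^{\Theta(1)}$ and $K\leq n^{O(1)}$, that satisfy
\begin{equation}\label{eq:par}
 K\geq \Delta+1 \qquad\text{and}\qquad K^2t^{2J-1}\geq \Delta n .
\end{equation}
Let $s=30t$, and define
\[
 u_{-1}=(1,0),\qquad u_0=(K,1),\qquad u_\ell=s\,u_{\ell-1}+u_{\ell-2}\quad (1\leq \ell<J).
\]
Then $\det(u_{\ell-1},u_\ell)=\pm1$, so any two consecutive vectors form a basis of $\Z^2$. Moreover, $Ks^\ell\leq |u_\ell|=O(Kt^\ell)$ for $\ell\geq 0$. Let $w_\ell$ be $u_\ell$ rotated counterclockwise by $90^\circ$. The lattice $\Gamma_\ell=\Z u_\ell+\Z w_\ell$ has index $|u_\ell|^2$ in $\Z^2$.

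A \textbf{frame of level $\ell$} with origin $o\in\Z^2$ assigns the coordinates $(\xi,\eta)$ to the point $o+\xi u_\ell+\eta w_\ell$. When we work in a frame, the words horizontal, vertical, right, and up refer to these coordinates. The \textbf{cell at $(a,a')$}, for integers $a$ and $a'$, is $[a,a+1)\times[a',a'+1)$. The \textbf{coset} of a grid point $p$ is $p-o$ modulo $\Gamma_\ell$. Each cell contains exactly one grid point of each coset. A \textbf{track} is a horizontal or vertical line through a grid point. Since $u_\ell$ is primitive, consecutive grid points on a track differ by $u_\ell$ or $w_\ell$. In particular, all grid points on a track have the same coset, and each row of cells contains exactly $|u_\ell|^2$ horizontal tracks.

\paragraph{Switches.}
A \textbf{switch of level $\ell$} consists of a frame of level $\ell$, the \textbf{entrance} $[-s,2s]\times[s,9\Lambda s]$, and the $t^2$ \textbf{rooms} $o_{ij}+[0,12\Lambda]^2$, where
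\[
 o_{ij}=(3s+30\Lambda i,\; 9\Lambda s+30\Lambda j)\qquad (1\leq i,j\leq t);
\]
see Fig.~\ref{fig:switch}. A \textbf{wire} has a \textbf{color} $\lambda\in\{1,\ldots,\Lambda\}$. It starts at a grid point in the entrance, and reaches room $(i,j)$ by three segments that go right, up, and right. Its second bend lies in the cell at $o_{ij}+(-8\lambda,8\lambda)$, and it ends in the cell at $o_{ij}+(0,8\lambda)$. We require the bends and the endpoint to be grid points, which determines them uniquely. Note that the vertical segments avoid all rooms. The rooms, and all segments other than first segments, lie in the rectangle $B=[3s,11\Lambda s]\times[s,11\Lambda s]$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.42]
\foreach \i in {0,1,2}{\foreach \j in {0,1,2}{
  \draw[fill=gray!15] (4+4*\i,3+2.6*\j) rectangle ++(2,2);}}
\draw[dashed] (-0.5,0) rectangle (0.5,2.4);
\node[left] at (-0.5,1.2) {\small entrance};
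\node[right] at (14.2,6.6) {\small rooms};
\draw[thick,red] (0,2) -- (6.7,2) -- (6.7,9.7) -- (8.2,9.7);
\draw[thick,blue] (0,1.2) -- (7.4,1.2) -- (7.4,8.7) -- (8.2,8.7);
\draw[thick] (0,0.4) -- (3,0.4) -- (3,6.7) -- (4.2,6.7);
\end{tikzpicture}
\caption{A switch with three wires (not to scale). If $\ell\geq 1$, each room contains a slightly rotated switch of level $\ell-1$.}\label{fig:switch}
\end{figure}

We start with one switch of level $J-1$, the \textbf{root}. For each room $(i,j)$ of each switch of level $\ell\geq 1$, we create a \textbf{child} switch of level $\ell-1$ with origin $o_{ij}$. In complex notation, the point $o_{ij}+z$ of the parent's frame has coordinates $\zeta z$ in the child's frame, where $\zeta=u_\ell/u_{\ell-1}$ satisfies $|\zeta-s|\leq 1$. Since $\Lambda=o(s)$, this has two consequences.
\begin{itemize}
\item The cells at $o_{ij}+(0,8\lambda)$ lie in the entrance of the child, and no horizontal track of the child meets two of them.
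\item The rectangle $B$ of the child lies in $o_{ij}+(2,12\Lambda)\times(0,12\Lambda)$.
\end{itemize}
Hence a wire can continue through the child, keeping its color, and it never leaves the room. The $t^{2J}$ rooms of level 0 are called \textbf{leaves}. A starting point in the root, a color, and a destination leaf thus determine a wire with $3J$ segments. The entire structure has diameter $O(\Lambda s|u_{J-1}|)$, and so its area is
\begin{equation}\label{eq:area}
 O(K^2t^{2J}\log^2 n).
\end{equation}

Segments of consecutive levels are not orthogonal, so they must not cross. The choice of the vectors $u_\ell$ guarantees this without any additional bend.

\begin{lemma}\label{lem:valid}
Suppose that in every switch, the first segments of the wires lie on distinct tracks, and so do the vertical segments. Then any two wires meet only in right-angle crossings of two segments of the same switch.
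\end{lemma}
\begin{proof}
Consider one switch. Third segments lie above all first segments, and third segments that go to different rooms are disjoint. If two third segments go to the same room on the same track, then the two wires have the same color and coset, hence the same vertical track, which is excluded. Thus parallel segments are pairwise disjoint. A bend lies on both a horizontal and a vertical segment, so no other wire passes through it. The points where wires start and end lie on no vertical segment. Therefore all intersections within the switch are proper crossings.

A room is met only by the third segments that go to it, and only within distance less than 1 of its left side (in the frame). In this part of the room, the child and its descendants have only the first segments of the child. Suppose that a third segment with endpoint $p$ meets one of them at a point $q$. The two segments lie on lines through grid points in the directions $u_\ell$ and $u_{\ell-1}$. These vectors form a basis of $\Z^2$, so $q$ is a grid point. The only grid point of the third segment in the room is $p$, hence $q=p$. The two wires then start on the same track of the child, and so they are the same wire.
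\end{proof}

\paragraph{Placing Vertices.}
We attach up to $n$ vertices to the root as follows. Let $u=u_{J-1}$, $w=w_{J-1}$, and $u'=\pm u_{J-2}$, where $\det(u,u')=1$. Adding $u'$ moves a grid point to the next horizontal track above it. In the row of cells $2s\leq\eta<2s+1$, fix $N=\lfloor |u|^2/(\Delta+1)\rfloor$ disjoint \textbf{groups} of $\Delta+1$ consecutive tracks. For a group $g$, let $p_g$ be the grid point with $0\leq \xi<1$ on its lowest track.

Every vertex chooses a group independently and uniformly at random. By~\eqref{eq:par}, we have $n/N\leq s/2$. By the Chernoff bound, with probability $1-o(1)$ no group is chosen more than $s$ times. In that case, we place the vertices that chose $g$ at distinct points $p_g+hw$, where $h\in\{0,\ldots,s-1\}$.

The edges at each vertex are numbered in advance. The $i$th edge at a vertex $v$ begins with the segment from $v$ to the \textbf{port} $v+u+iu'$, where its wire starts. Since $\Delta|u'|\leq |u|$, all ports lie in the entrance, and they lie on distinct tracks. The segment to the $i$th port meets the track of the $j$th port, for $j<i$, at $v+\frac ji u+ju'$, which is to the left of that port. Hence these initial segments have no crossings.

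\paragraph{Avoiding Collisions.}
A \textbf{resource} is a vertical track of a switch, or a horizontal track of a non-root switch, that can contain a vertical or first segment of some wire, respectively. Such a wire \textbf{uses} the resource. Lemma~\ref{lem:valid} applies as soon as no resource is used twice. At level $\ell$, a vertical resource has \textbf{rank} $2\ell$, and a horizontal resource has rank $2\ell+1$. A vertical resource leads to one column of rooms, and a horizontal resource to all rooms of its switch. Thus a resource of rank $k$ leads to $t^{k+1}$ leaves, which we say are \textbf{behind} it. Every resource can be used by wires of only one color.

\begin{lemma}\label{lem:spread}
Fix a vertex $v$, the number of one of its ports, a color, and a resource $R$ of rank $k$. There is an event of probability $O(K^{-2}t^{-k})$, depending only on the group of $v$, such that the corresponding wire uses $R$ if and only if this event occurs and its destination is behind $R$. Furthermore, the endpoint of the wire, relative to the corner of its leaf, does not depend on the destination, and takes each value with probability $O(K^{-2})$.
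\end{lemma}
\begin{proof}
The coset of the port in the root depends only on the group of $v$, and distinct groups give distinct cosets. So each coset has probability $O(|u_{J-1}|^{-2})$.

Suppose that the coset of the wire at level $\ell$ does not depend on the destination, and takes each value with probability $O(|u_\ell|^{-2})$. All points $o_{ij}$ have the same coset as the origin. Relative to $o_{ij}$, the wire therefore leaves the switch at the unique point of its coset in the cell at $(0,8\lambda)$, regardless of $i$ and $j$. If $\ell\geq 1$, this cell has diameter $O(t|u_{\ell-1}|)$. It contains $O(t)$ grid points on each track of the child, and $O(t^2)$ grid points of each coset of the child. Hence each horizontal track of the child has probability $O(t^{-1}|u_{\ell-1}|^{-2})$, and each coset has probability $O(|u_{\ell-1}|^{-2})$. The lemma follows by induction, since a vertical track determines the coset.
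\end{proof}

We will offer each edge several \textbf{routes}. A route consists of one or two wires that start at ports of the edge, with specified colors and destinations.

\begin{lemma}\label{lem:load}
Let $G$ have $n$ vertices and maximum degree at most $\Delta$. Suppose that the colors and destinations in the routes of each edge are determined by the groups of its endpoints. Suppose also that every resource is used by at most two routes of any one edge, and by $O(1)$ routes in expectation. Then, with probability $1-o(1)$, every route shares a resource with at most $16J\Delta\log n$ other routes.
\end{lemma}
\begin{proof}
Partition the edges into $2\Delta$ matchings. For a fixed resource and matching, the events that an edge has a route through the resource are independent, and their probabilities sum to at most a constant $C$. The probability that at least $r=\lceil\log n\rceil$ of them occur is at most $C^r/r!=n^{-\omega(1)}$. There are $n^{O(1)}$ resources. So with probability $1-o(1)$, each of them is used by at most $4\Delta\log n$ routes. A route uses at most $4J$ resources.
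\end{proof}

To select one route per edge, we use \textbf{Haxell's theorem}~\cite{Haxell}: If the vertices of a graph of maximum degree at most $D$ are partitioned into classes of size at least $2D$, then some independent set contains one vertex from each class.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\subsection{Bipartite Graphs}

Let $G$ have vertex classes $U$ and $U'$. We attach the vertices of $U$ to the root, and place the vertices of $U'$ in the leaves.

\paragraph{The Case $b=3J+1$.}
Let $t=\lceil n^{1/(2J)}\rceil$ and $K=\lceil 2\Delta\sqrt t\,\rceil$. Assign distinct leaves to the vertices of $U'$. Each edge has $\Lambda$ routes, namely one wire of each color from its port to the leaf of its endpoint in $U'$. By Lemma~\ref{lem:spread}, the expected number of routes through a resource of rank $k$ is at most $\Delta t^{k+1}\cdot O(K^{-2}t^{-k})=O(1)$. Fix a choice of groups for which the placement of the vertices succeeds and the conclusion of Lemma~\ref{lem:load} holds.

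Say that two routes conflict if they share a resource, or if they have the same color and the same destination. Every route has at most $16J\Delta\log n+\Delta\leq D$ conflicts. By Haxell's theorem, we can select one route per edge without conflicts, and Lemma~\ref{lem:valid} applies.

In a leaf with corner $o_{ij}$, place the assigned vertex at $o_{ij}+(12\Lambda,0)$, and join it to the ends of its wires by straight segments. In the frame, these segments have slopes of absolute value less than 1. The wires have distinct colors, so they end in cells that are at least 8 apart. Hence the new segments meet no other wire. Every edge has $3J+2$ segments. By~\eqref{eq:area}, the area is $O(n^{1+1/(2J)}\log^2n)$, and $\beta(3J+1)=2J$.

\paragraph{The Case $b=3J$.}
Let $t=\lceil n^{1/(2J-1)}\rceil$ and $K=2\Delta$. Assign to the vertices of $U'$ distinct leaves of the form $(i,1)$, of which there are $t^{2J-1}$. Only $t^k$ such leaves are behind a resource of rank $k$. So the expected number of routes through a resource is again $O(1)$, and we select routes as before.

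At level 0, all wires that go to column $i$ of a switch now belong to the same vertex. Delete their third segments, shorten the vertical segments so that they end in the cells at $o_{i1}+(-8\lambda,0)$, and join these ends to the vertex, placed at $o_{i1}+(0,12\Lambda)$. The previous argument, with the two coordinates exchanged, shows that the new segments meet no other wire. Every edge has $3J+1$ segments. The area is $O(n^{1+1/(2J-1)}\log^2n)$, and $\beta(3J)=2J-1$. This proves part~(a).

\subsection{General Graphs}

Let $J=\lfloor b/6\rfloor-1$, $t=\lceil(4\Delta n)^{1/(4J-1)}\rceil$, and $K=t^J-1$. We attach all vertices to the root. Both ends of an edge send a wire to a common leaf, where the two wires are joined. Each leaf compensates for one fixed difference of cosets.

The map $\kappa(x,y)=(x-Ky)\bmod(K^2+1)$, in Cartesian coordinates, induces an isomorphism from $\Z^2/\Gamma_0$ to the cyclic group of order $K^2+1$. Since $K^2+1\leq t^{2J}$, we can reserve a leaf for each $z\in\{0,\ldots,K^2\}$.

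\paragraph{Selecting Routes.}
A route of an edge is specified by a number $\mu\in\{1,\ldots,\Lambda/2\}$ and by declaring one endpoint to be \emph{upper} and the other \emph{lower}. The upper wire has color $2\mu$, and the lower wire has color $2\mu-1$. Let $p$ and $p'$ be their endpoints relative to the corner of the leaf. By Lemma~\ref{lem:spread}, these do not depend on the leaf. We send both wires to leaf number $z=\kappa(p'-p)$.

A resource determines a color, so it is used by at most two routes of each edge. Conditioned on the group of either endpoint, $z$ takes each value with probability $O(K^{-2})$, by Lemma~\ref{lem:spread} applied to the other endpoint. Therefore a given route uses a given resource of rank $k$ with probability
\[
 O(K^{-2}t^{-k})\cdot t^{k+1}\cdot O(K^{-2})=O(t^{1-4J})=O(1/n).
\]
So Lemma~\ref{lem:load} applies. Fix a choice of groups for which its conclusion holds and the placement succeeds. For each edge, keep the $\Lambda/2=2D$ routes in which the upper wire starts on a higher track than the lower wire. By Haxell's theorem, we can select one of them per edge so that no resource is used twice.

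The two wires of an edge do not cross each other. Indeed, in every switch, the upper wire starts on a higher track, has its vertical segment further to the left, and ends on a higher track.

\paragraph{Joining the Wires.}
Consider leaf number $z$, and write $z=z_1+Kz_2$ with $0\leq z_1,z_2\leq K$. Continue each upper wire in this leaf by four segments, given in Cartesian coordinates by the vectors
\[
 u_0+(z_1,0),\qquad 3u_0,\qquad -3w_0,\qquad -w_0-(0,z_2).
\]
The sum of these vectors is mapped to $z$ by $\kappa$, so the wire is now in the coset of $p'$. Add a fifth segment in direction $-w_0$ down to the track of $p'$, which it reaches at a grid point. Finally, extend the last segment of the lower wire to this point.

We verify that only right-angle crossings arise. Fix $\mu$, and shift the frame so that the upper wires of color $2\mu$ end in the cell at $(0,0)$. The lower wires end in the cell at $(0,-8)$. In the frame, the vector $(z_1,0)$ lies in $[0,1)\times(-\frac12,0]$, and $(0,-z_2)$ lies in $(-\frac12,0]\times(-1,0]$. Consequently:
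\begin{itemize}
\item The first two new segments lie in $-\frac12<\eta<1$, and the first one lies in $\xi<3$.
\item The other three lie in $\frac72<\xi<6$, and the fourth one lies in $-\frac{11}{2}<\eta<-2$.
\end{itemize}
In particular, everything we added lies in $[0,6)\times[-8,1)$, and these rectangles are disjoint for distinct values of $\mu$.

Call the last old segment of an upper wire, together with the first two new segments, its \emph{horizontal part}. The other three new segments form its \emph{vertical part}. The horizontal parts lie on translates of a single curve $\gamma$, which consists of a segment with vector $(K+z_1,1)$ between two rays parallel to $(K,1)$. This curve is strictly $y$-monotone, and its $x$-coordinate increases by at least $cK$ whenever its $y$-coordinate increases by $c$. Two of the translates differ by the difference $(a,c)$ of two distinct grid points of one cell. Such a vector satisfies $|a|\leq K$ and $(a,c)\neq\pm(K,1)$, so it is not the difference of two points of $\gamma$. Hence the horizontal parts are pairwise disjoint. After a rotation by $90^\circ$, the same argument applies to the vertical parts.

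By the bounds above, a vertical part can meet a horizontal part or a lower wire only where the two have directions $w_0$ and $u_0$. A corner between such segments lies on no other wire, by the disjointness of the horizontal parts, of the vertical parts, and of the lower wires. So all these intersections are right-angle crossings.

Every edge has at most $2+6J+5$ segments, and so at most $6J+6\leq b$ bends. By~\eqref{eq:area}, the area is $O(t^{4J}\log^2n)=O(n^{1+1/(4J-1)}\log^2n)$. This proves part~(b).

\subsection{Cutting Edges into Pieces}

We turn to part (c). From now on, implicit constants may depend on $b$ and $d$. Let $G$ be a $d$-regular graph with $n$ vertices and $m=dn/2$ edges, given with a RAC$_b$ grid drawing of area at most $A$, where $n\leq A\leq n^2$. We show that $G$ has a short description, in which any three consecutive inner segments of an edge cost about $2\log(A/n)$ bits. This is the rate attained by a switch, which selects one of $t^2$ rooms with three segments.

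We cut every edge with at least three bends into \textbf{pieces}. Its first two segments form a \textbf{leg}, and so do its last two. The remaining segments, at most $b-3$ in number, are divided into consecutive triples and at most two single segments. A triple is \textbf{orthogonal} if both of its bends are right angles, and then it is one piece. Any other triple is split into two pieces: a single segment, and two consecutive segments that are not orthogonal. Pieces other than legs are \textbf{middle pieces}.

\begin{lemma}\label{lem:layers}
One can delete at most $45n$ edges so that every remaining edge has at least three bends, and the remaining pieces other than orthogonal triples can be partitioned into $O(1)$ crossing-free sets.
\end{lemma}
\begin{proof}
The edges with at most two bends form a RAC$_2$ drawing, so there are at most $20n$ of them~\cite{Toth}. Delete them.

Consider the pieces that contain no two orthogonal segments. From each pair of orthogonal directions, choose one at random, independently. The pieces that use only chosen directions do not cross each other, and each piece does so with probability at least $\frac14$. So some crossing-free set contains a quarter of these pieces. After extracting $O(1)$ such sets, at most $n$ pieces are left, and we delete their edges.

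It remains to consider the legs that have a right angle. A \textbf{block} is a connected component of the crossing graph of these legs. The segments in a block have only two directions, so a vertex is incident to at most four legs of a block. Apart from the endpoints of the legs, the blocks are pairwise disjoint connected sets. Hence the bipartite incidence graph between vertices and blocks is planar. Suppose that $f$ blocks are incident to at least three vertices each, with $I$ incidences in total. Then $3f\leq I\leq 2(n+f)$, which gives $I\leq 6n$. These blocks contain at most $24n$ legs, and we delete their edges. Every other block has at most eight legs, so eight crossing-free sets suffice for the remaining legs.
\end{proof}

\subsection{Encoding the Graph}

\begin{lemma}\label{lem:code}
The labeled graph $G$ can be encoded with $\beta(b)\,m\log(A/n)+92n\log n+o(n\log n)$ bits.
\end{lemma}
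\begin{proof}
Record the dimensions of the grid, the position of each vertex, and the edges deleted in Lemma~\ref{lem:layers}. This takes at most $92n\log n+O(n)$ bits. The remaining pieces form $O(1)$ \textbf{layers}, namely the crossing-free sets of Lemma~\ref{lem:layers} and the set of orthogonal triples.

\paragraph{Sampling.}
Fix a direction of irrational slope, and call it vertical in this proof. A vertical line then contains at most one point that is a vertex, a bend, or a crossing. Sample each piece independently with probability $1/\sqrt{\log n}$. For each layer, shoot vertical rays up and down from every vertex and every bend of the drawing, and stop each ray at the first sampled piece of the layer. We call the resulting segments and rays \textbf{walls}. Order the pieces of the layer by their first intersection with a ray. The wall crosses only pieces that precede the first sampled one, and the expected number of these is at most $\sqrt{\log n}$. So we can fix a sample of $O(n/\sqrt{\log n})$ pieces such that there are $O(n\sqrt{\log n})$ crossings between walls and pieces of the same layer. Record the sampled pieces and their layers explicitly, using $O(n\sqrt{\log n})$ bits.

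Call an orthogonal triple \textbf{guided} if it is not sampled but crosses a sampled orthogonal triple. In each edge, \textbf{mark} the second bend, and orient all pieces away from it. Also mark the last point of every middle piece that is not guided. Let $N_1$ be the number of marked points, and let $N_2$ be twice the number of guided triples. Each triple of segments contributes at most 2 to $N_1+N_2$, and each leftover segment contributes 1. Hence
\begin{equation}\label{eq:count}
 N_1+N_2\leq\big(1+\lceil 2(b-3)/3\rceil\big)m=\beta(b)\,m .
\end{equation}
Record the \emph{unordered} set of marked points, and indicate which of them are second bends. Since $\binom{A}{N_1}\leq (A/n)^{N_1}e^n$, this takes $N_1\log(A/n)+O(n)$ bits.

\paragraph{Faces.}
Let $Q$ consist of the vertices, the marked points, and the endpoints and bends of the sampled pieces. For each layer, the decoder can construct the subdivision of the plane formed by its sampled pieces and its walls from the points of $Q$. No face has a reflex angle, so every face is convex. A point of $Q$ on the boundary of a face is leftmost or rightmost in that face. Hence the boundary contains at most two points of $Q$ and at most four walls. The rest of the boundary consists of an upper and a lower chain, possibly empty. Consecutive segments of a chain cross each other, and so all segments of a chain have their directions in the same orthogonal pair.

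\paragraph{Tracing the Edges.}
The decoder traces each edge from its second bend in both directions, piece by piece. For each piece, we spend $O(1)$ bits on its layer and its type, and we encode its last point, given its first point, as follows. The first point is a bend, so it belongs to only two pieces. Thus $O(1)$ bits suffice for a sampled piece.

For any other piece, we follow it through the subdivision of its layer until it ends or first crosses a sampled piece of that layer. We record the face in which it starts (at most three choices), each wall that it crosses (at most four choices each), and a stop symbol. Over all pieces, this takes $O(n\sqrt{\log n})$ bits.

If the piece is not guided, then it ends at a point of $Q$ on the boundary of the last face, and one more bit identifies this point. If it is guided, then one bit tells whether it crosses the upper or the lower chain of the last face. This reveals the two directions of the triple. Let $u$ and $w$ be primitive integer vectors in these directions, chosen by a fixed rule. The last point of the triple differs from the first by $xu+yw$ for some integers $x$ and $y$, which we record.

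The sum $|x|+|y|$ is at most the number of grid points on the triple. Every grid point lies in the relative interior of at most two segments of the drawing. So the absolute values of all $N_2$ recorded integers sum to at most $2A+(b+1)m=O(A)$. The number of such sequences is at most
\[
 2^{N_2}\binom{O(A)+N_2}{N_2}\leq (A/n)^{N_2}\,2^{O(n)}.
\]
The decoder now knows both endpoints of every edge, and the bound follows from~\eqref{eq:count}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}(c):}
Let $A=\lfloor n^{1+(1-\varepsilon)/\beta(b)}\rfloor$. Since $\varepsilon m\geq 100n$, Lemma~\ref{lem:code} shows that at most $n^{m-8n+o(n)}$ labeled $d$-regular graphs have a RAC$_b$ grid drawing of area at most $A$. The number of labeled $d$-regular graphs is at least $n^{m}2^{-O(n)}$, and so is the number of bipartite ones~\cite{Wormald}.
\hfill$\square$

\section{Proofs of Theorems~\ref{thm:log} and~\ref{thm:planar}}
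\label{sec:bridges}

\subsection{Drawing Order-Preserving Matchings}

Let $G=(V,E)$ have vertex set $\{1,\ldots,n\}$, $m\geq 1$ edges, maximum degree $\Delta$, and no isolated vertices. The \textbf{tail} of an edge is its larger endpoint, and the \textbf{head} is its smaller endpoint. The \textbf{tail order} on $E$ is the lexicographic order by (tail, head), and the \textbf{head order} is the lexicographic order by (head, tail). Two linear orders on $E$ are \textbf{$t$-close} if $E$ can be partitioned into $t$ classes, on each of which the two orders agree.

\begin{lemma}\label{lem:bridge}
Let $k\geq 1$, and let $<_0,\ldots,<_k$ be linear orders on $E$ such that $<_0$ is the tail order, $<_k$ is the head order, and consecutive orders are $t$-close. Then $G$ has a RAC$_{10k+2}$ grid drawing of width $O(\Delta+kt\sqrt m)$ and height $O(\sqrt m+kt)$, with absolute implicit constants.
\end{lemma}
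\begin{proof}
Let $L=\lceil\sqrt{8m}\,\rceil$, $K=3L$, $u=(K,1)$, and $w=(-1,K)$. The points of $\{0,\ldots,L-1\}^2$ are called \textbf{slots}. We order them by $\varphi(x,y)=y-x/K$, that is, row by row from the bottom, and from right to left in each row.

For $v=1,\ldots,n$, assign the next $\deg(v)$ slots to the edges incident to $v$, in the order of their other endpoints. These slots are the ports of $v$. We skip slots as needed so that the ports of $v$ lie in one row if $\deg(v)\leq L$, and occupy $\lceil\deg(v)/L\rceil$ rows of their own otherwise. At most $2\deg(v)$ slots are skipped for $v$, so all ports are among the first $6m$ slots. Let $S_0$ and $S_1$ be disjoint sets of $m$ later slots each.

Let $\sigma_0(e)$ and $\sigma_k(e)$ be the ports of an edge $e$ at its tail and head, respectively. For $0<r<k$, let $\sigma_r$ be the increasing bijection from $(E,<_r)$ to $S_{r\bmod 2}$. Then $\sigma_r$ is increasing with respect to $<_r$ for all $r\in\{0,\ldots,k\}$.

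\paragraph{Bridges.}
For integers $i,j$ and a grid point $p\in[0,2L]^2$, write $\pt{i,j;p}=iu+jw+p$. For $r\in\{1,\ldots,k\}$, number the classes for $<_{r-1}$ and $<_r$ by $c=0,\ldots,t-1$, and put $i=4((r-1)t+c)+1$. For an edge $e$ in class $c$, let $p_0=(x,y)=\sigma_{r-1}(e)$ and $p_3=(x',y')=\sigma_r(e)$, and define $p_1=(x,y+y')$ and $p_2=(x',y+y')$. The $r$th \textbf{bridge} of $e$ is the concatenation of three polylines, called \textbf{links}:
\begin{align*}
 &\big(\pt{i,0;p_0},\ \pt{i,1;p_0},\ \pt{i,2;p_1},\ \pt{i,3;p_1}\big),\\
 &\big(\pt{i,3;p_1},\ \pt{i+1,3;p_1},\ \pt{i+2,3;p_2},\ \pt{i+3,3;p_2}\big),\\
 &\big(\pt{i+3,3;p_2},\ \pt{i+3,2;p_2},\ \pt{i+3,1;p_3},\ \pt{i+3,0;p_3}\big).
\end{align*}
The edge $e$ goes from $\sigma_0(e)$ through its $k$ bridges and then back to $\sigma_k(e)$. These parts are connected by $k+1$ \textbf{base segments} parallel to $u$. Including the two ports, $e$ has at most $10k+2$ bends.

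Consider two edges $e$ and $\bar e$ of the same class, where $e$ comes first. We claim that their first links are disjoint, and likewise their second and third links. We have $y\leq\bar y$ and $y'\leq\bar y'$. Along the second link of $e$, the value of $\varphi-\varphi(3w)$ stays in $(y+y'-1,\,y+y']$. So the second links are disjoint unless $y+y'=\bar y+\bar y'$. In that case $y=\bar y$ and $y'=\bar y'$, hence $x>\bar x$ and $x'>\bar x'$. The two links then have their vertices on the same four horizontal lines, in the same order on each line, and are again disjoint. For the first links, use the function $x+y/K$ instead of $\varphi$. It separates them unless $x=\bar x$. In that case $y<\bar y$ and $y+y'<\bar y+\bar y'$, and we conclude as before. The third links are symmetric.

The \emph{shadow} of a segment from $\pt{i,j;p}$ to $\pt{i',j';p'}$ is the axis-parallel segment from $(i,j)$ to $(i',j')$. The square $[0,2L]^2$ has diameter less than $|u|$, so two segments can meet only if their shadows intersect. In particular, the middle segment of a link can meet only corresponding links of its own class, and by the claim it has no crossings.

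All other segments so far are parallel to $u$ or $w$. If two of them overlap or touch, then they share a grid point. As $u$ and $w$ are primitive, every grid point on such a segment has the form $\pt{i,j;p}$, and this representation is unique. For $j\geq 1$, the claim shows that the point is visited only once. For $j=0$, it lies on a base segment of slot $p$. A port has only one base segment. The base segments of a slot in $S_0\cup S_1$ belong to distinct values of $r$ of the same parity, so their shadows are disjoint. Therefore all intersections are right-angle crossings.

No edge crosses itself. Without its last base segment, the shadow of an edge is a simple path. On the last base segment, $\varphi$ equals $\varphi(\sigma_k(e))$, and it is larger everywhere else between the two ports.

\paragraph{End Segments.}
Let $(x_v,y_v)$ be the first port of a vertex $v$. Place $v$ at $(x_v-M,\,y_v-1)$, where $M=L+K\lceil\Delta/L\rceil$, and join it to its ports by straight segments. Vertices whose ports share a row appear in the same left-to-right order as their ports. For any other two vertices, the end segments lie in horizontal strips with disjoint interiors. They meet the lower boundary of their strip only at vertices, where $x<0$, and the upper boundary only at ports, where $x\geq 0$. So end segments of distinct vertices are disjoint.

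The end segments lie in $x\leq L-1$, which contains no bridge. Their slopes are in $(0,1/K]$. Within $0\leq x\leq L-1$, and apart from the ports themselves, an end segment therefore runs strictly below the row of its port, and a base segment runs strictly above the row of its port, both by less than $\frac13$. So an end segment contains no other port, and meets no base segment except at its own port. The bounds on the width and height follow from $M=O(\Delta+L)$ and $i+3\leq 4kt$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:planar}:}
Isolated vertices can be placed in a separate square of side length $\lceil\sqrt n\,\rceil$. Number the other vertices according to an ordering that admits $q$ queues. The tail order and the head order agree on each queue, so they are $q$-close. The edges of a queue have distinct sums of endpoints, which gives $m\leq 2qn$. Apply Lemma~\ref{lem:bridge} with $k=1$ and $t=q$.
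\hfill$\square$

\subsection{An Unlimited Number of Bends}

The upper bound uses radix sort, in the spirit of the queue layouts of subdivisions by Dujmovi\'c and Wood~\cite{DW}. For the lower bound, we use the theorem of Ajtai et al.~\cite{ACNS} that every set of $N$ points in the plane supports at most $c^N$ crossing-free straight-line graphs, for an absolute constant $c$. By a small perturbation, this also holds for point sets with collinear triples.

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:log}:}
Number the edges $0,\ldots,m-1$ in head order, and let $k=\lceil\log m\rceil$. Start with the tail order $<_0$, and obtain $<_r$ from $<_{r-1}$ by sorting stably according to the $r$th least significant bit. Then $<_k$ is the head order, and consecutive orders are 2-close. Lemma~\ref{lem:bridge} gives the upper bound.

Consider a RAC$_b$ grid drawing of a cubic graph, with $m=3n/2$ edges and area at most $A$. Its vertices and bends form a set of $N\leq n+bm$ grid points. The segments with slopes in $[0,\infty)$ form a crossing-free straight-line graph on this set, and so do the other segments. These two graphs determine the cubic graph up to isomorphism. There are at most $A^2$ choices for the dimensions of the grid. So for every $x\geq 1$, the number of labeled cubic graphs with such a drawing is at most
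\[
 n!\,A^2\sum_{N\leq n+bm}\binom AN c^{2N}\;\leq\; n^nA^2\,x^{n+bm}\Big(1+\frac{c^2}{x}\Big)^{A}\;\leq\; n^nA^2\,x^{n+bm}\,e^{c^2A/x}.
\]
There are at least $n^{3n/2}2^{-O(n)}$ labeled cubic graphs. Taking $x=1$ shows that almost all of them need $A=\Omega(n\log n)$, regardless of $b$. If $A=O(n\log n)$, choose a constant $x\geq 2$ such that $e^{c^2A/x}\leq n^{n/4}$. Then almost all cubic graphs need $x^{n+bm}\geq n^{n/5}$, that is, $b=\Omega(\log n)$.
\hfill$\square$

\begin{thebibliography}{99}\small

\bibitem{ACNS}
M.~Ajtai, V.~Chv\'atal, M.~M.~Newborn, and E.~Szemer\'edi.
Crossing-free subgraphs. \emph{Ann. Discrete Math.} 12, 1982.

\bibitem{Axis}
P.~Angelini, M.~A.~Bekos, J.~Katheder, M.~Kaufmann, M.~Pfister, and T.~Ueckerdt.
Axis-parallel right angle crossing graphs. In \emph{Proc. ESA}, 2023. arXiv:2306.17073.

\bibitem{Perspectives}
P.~Angelini, L.~Cittadini, G.~Di~Battista, W.~Didimo, F.~Frati, M.~Kaufmann, and A.~Symvonis.
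On the perspectives opened by right angle crossing drawings. \emph{J. Graph Algorithms Appl.} 15(1):53--78, 2011.

\bibitem{Subquadratic}
P.~Angelini, G.~Di~Battista, W.~Didimo, F.~Frati, S.-H.~Hong, M.~Kaufmann, G.~Liotta, and A.~Lubiw.
Large angle crossing drawings of planar graphs in subquadratic area. In \emph{Proc. XIV Spanish Meeting on Computational Geometry}, 2011.

\bibitem{Arikushi}
K.~Arikushi, R.~Fulek, B.~Keszegh, F.~Mori\'c, and C.~D.~T\'oth.
Graphs that admit right angle crossing drawings. \emph{Comput. Geom.} 45, 2012.

\bibitem{CS}
K.~L.~Clarkson and P.~W.~Shor.
Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.

\bibitem{DDLM}
E.~Di~Giacomo, W.~Didimo, G.~Liotta, and H.~Meijer.
Area, curve complexity, and crossing resolution of non-planar graph drawings. \emph{Theory Comput. Syst.} 49, 2011.

\bibitem{DEL}
W.~Didimo, P.~Eades, and G.~Liotta.
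Drawing graphs with right angle crossings. \emph{Theoret. Comput. Sci.} 412, 2011.

\bibitem{Survey}
W.~Didimo, G.~Liotta, and F.~Montecchiani.
A survey on graph drawing beyond planarity. \emph{ACM Comput. Surv.} 52, 2019.

\bibitem{Queue}
V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R.~Wood.
Planar graphs have bounded queue-number. \emph{J. ACM} 67, 2020.

\bibitem{DW}
V.~Dujmovi\'c and D.~R.~Wood.
Stacks, queues and tracks: Layouts of graph subdivisions. \emph{Discrete Math. Theor. Comput. Sci.} 7, 2005.

\bibitem{FK}
H.~F\"orster and M.~Kaufmann.
On compact RAC drawings. In \emph{Proc. ESA}, LIPIcs 173, 53:1--53:21, 2020.

\bibitem{Haxell}
P.~E.~Haxell.
A note on vertex list colouring. \emph{Combin. Probab. Comput.} 10, 2001.

\bibitem{Density}
M.~Kaufmann, B.~Klemz, K.~Knorr, M.~M.~Reddy, F.~Schr\"oder, and T.~Ueckerdt.
The density formula: One lemma to bound them all. In \emph{Proc. GD}, 2024. arXiv:2311.06193.

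\bibitem{RE}
Z.~Rahmati and F.~Emami.
RAC drawings in subcubic area. \emph{Inform. Process. Lett.}, 2020. arXiv:2001.02867.

\bibitem{Thompson}
C.~D.~Thompson.
Area-time complexity for VLSI. In \emph{Proc. STOC}, 1979.

\bibitem{Toth}
C.~D.~T\'oth.
On RAC drawings of graphs with two bends per edge. arXiv:2308.02663, 2023.

\bibitem{Wormald}
N.~C.~Wormald.
Models of random regular graphs. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
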